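\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Sharp Lifetimes of Traveling Waves\\ for Reaction-Diffusion Equations\\ with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
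We determine how long a solution to a reaction-diffusion system with multiplicative noise of strength $\s$ stays in an orbital neighbourhood of a spectrally stable traveling wave. If the noise deforms the wave, then the exit time is asymptotically exponential and its mean equals $e^{\cE/\s^2}$ up to a polynomial factor, where $\cE$ is the value of a deterministic control problem. The noise may be as degenerate as a single Brownian motion. If such a Brownian motion only translates the wave and the diffusion coefficients are equal, then perturbations decay exponentially for all time, outside an event whose probability we bound in an optimal form.

The proofs combine an adapted inner product with a Laplace method on Wiener space and an amplifying coupling.
\end{abstract}

\section{Introduction}

This paper is concerned with the lifetime of traveling waves in systems of the form
\begin{equation}\label{spde}
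dU=[DU_{xx}+f(U)]\,dt+\s g(U)\,dW_t,\qquad x\in\R,\quad U(x,t)\in\R^n .
\end{equation}
Two examples to keep in mind are the Nagumo equation
\begin{equation}\label{nag}
dU=[U_{xx}+U(1-U)(U-a)]\,dt+\s\chi(U)U(1-U)\,d\beta_t
\end{equation}
and the FitzHugh-Nagumo system
\begin{equation}\label{fhn}
\begin{aligned}
dU_1&=[\partial_x^2U_1+U_1(1-U_1)(U_1-a)-U_2]\,dt+\s\chi(U_1)U_1(1-U_1)\,d\beta_t,\\
dU_2&=[\partial_x^2U_2+\varrho(U_1-\gamma U_2)]\,dt+\s(U_1-\gamma U_2)\,d\beta_t .
\end{aligned}
\end{equation}
Here $0<a<1$, $\beta_t$ is a Brownian motion and $\chi$ is a smooth cut-off that equals one on $[-2,2]$.

Let $\Phi_0$ be a spectrally stable wave for $\s=0$. Hamster and Hupkes \cite{HH1} introduced a stochastic phase $\Gamma$ and a profile $\Phi_\s=\Phi_0+O(\s^2)$, and measured the perturbation $V(t)=U(\cdot+\Gamma(t),t)-\Phi_\s$ by
\begin{equation}\label{N}
N[V](t)=\nrm{V(t)}_{L^2}^2+\int_0^te^{-\e(t-s)}\nrm{V(s)}_{H^1}^2\,ds .
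\end{equation}
Write $\tau$ for the first time that $N[V]$ exceeds a small level $\eta$. For equal diffusion coefficients and one Brownian motion, their main theorem \cite[Thm.~2.4]{HH1} gives
\begin{equation}\label{old}
\P(\tau<T)\le K\eta^{-1}\big[\nrm{U(0)-\Phi_\s}_{H^1}^2+\s^2T\big],\qquad 1<T\lesssim\s^{-2}.
\end{equation}
When $g(\Phi_0)$ is a multiple of $\Phi_0'$, they also obtain exponential decay of $V$ on this timescale \cite[Thm.~2.5]{HH1}. They expected both results to extend to longer times.

Our main results find the true timescale in both cases. If $g(\Phi_0)$ is not a multiple of $\Phi_0'$, then for small initial perturbations and $\s^2\ll\eta\ll1$ we show that
\begin{equation}\label{new}
\P(\tau<T)=1-e^{-T/\E\tau}+O\big(e^{-\cE(\eta)/3\s^2}\big),
\qquad
\ln\E\tau=\frac{\cE(\eta)}{\s^2}+O\Big(\ln\frac{\eta}{\s^2}\Big),
\end{equation}
uniformly in $T$, $\s$ and $\eta$. Here $\cE(\eta)=\eta/(2\lambda_*)+O(\eta^{3/2})$ is a minimal control energy and $\lambda_*$ is determined by the linearization around the wave. This result extends to unequal diffusion coefficients and translation invariant coloured noise. In the remaining case we show that \cite[Thm.~2.5]{HH1} holds with $T=\infty$, with a failure probability of at most $(K\nrm{V(0)}_{L^2}^2/\eta)^{\mu/\s^2}$.

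\paragraph{Known timescales}
Earlier stability results for the Nagumo equation, based on a different phase and an $L^2$-coercivity estimate, are due to Stannat \cite{St}. The approach of \cite{HH1} was extended to unequal diffusion coefficients in \cite{HH2} and to translation invariant noise in \cite{HH3}. In \cite{HH4} the right-hand side of \eqref{old} was improved to $2T\exp[-\mu\eta/(\s(\s+\sqrt\eta))]$. Van den Bosch and Hupkes \cite{BH} reached $2T\exp[-\mu\eta/\s^2]$, working in higher Sobolev norms and also on cylinders. MacLaurin \cite{Mac} and van Winden \cite{vW} obtained exponentially long timescales for general patterns with other phases. Corrections to the speed and shape over long times are studied in \cite{BHH}.

These are upper bounds for the exit probability, with constants $\mu$ that are not identified. The scaling $e^{c/\s^2}$ is expected to be optimal \cite{vW}, but we are not aware of a matching lower bound or a limit law for $\tau$.

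\paragraph{Exit problems}
For diffusions near a stable equilibrium, the limit of $\s^2\ln\E\tau$ is given by Freidlin-Wentzell theory \cite{FW}, and the exponential law goes back to Day \cite{Day}. For reaction-diffusion equations on bounded domains, logarithmic asymptotics were obtained by Salins and Spiliopoulos \cite{SS}. Berglund and Gentz \cite{BG} found exact prefactors for gradient equations with additive white noise.

Several of the tools behind these results are missing here; see also \cite[\S1]{HH4}. The semigroup is not compact, there is no gradient structure, and the equation for $V$ is quasilinear with a noise term that contains $V_x$. In addition, a single Brownian motion does not allow one to steer between arbitrary nearby states.

\paragraph{Approach}
We first pass to an equivalent inner product in which the linearization is coercive. This is Lyapunov's classical construction \cite{Dat}, and it replaces the time transform and the $H^\infty$-calculus of \cite{HH1}. We then use the Laplace method on Wiener space \cite{ER,BA}, which shifts the noise by an optimal control and expands to second order. That method usually requires information on the set of minimizers. We avoid this by covering the exit event with polynomially many events that each lead to a strongly convex control problem.

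For the exponential law we show that the initial state is forgotten, as in \cite{MOS}. Two solutions with the same noise approach each other, but one could touch the level $\eta$ while the other just misses it. We use a Girsanov shift, in the spirit of asymptotic coupling \cite{Hai}, to turn one solution into a slightly amplified copy of the other. The amplified copy then exits first.

\paragraph{Outlook}
We do not determine the polynomial prefactor of $\E\tau$. Such a factor is already present for the scalar Ornstein-Uhlenbeck process, and we expect an exact formula to need non-degeneracy conditions. As in \cite{HH1}, the level $\eta$ is small, so we do not describe the exit from the full basin of attraction.

\paragraph{Organization}
The results are stated in \S\ref{s:mr}, and \S\ref{s:pre} contains the basic estimates. We study the control problem in \S\ref{s:ctl} and the fluctuations around controlled paths in \S\ref{s:flc}. These are combined in \S\ref{s:exit} to bound the exit probability from both sides. The exponential law is established in \S\ref{s:law}, while \S\ref{s:rig} treats noise that is tangent to the wave.

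\section{Main results}\label{s:mr}

We list our assumptions in \S\ref{s:det} and \S\ref{s:sto}, where we also recall the phase of \cite{HH1,HH3}. The theorems follow in \S\ref{s:stb} and are discussed in \S\ref{s:int}. We write $\nrm{\cdot}_j$ for the norm of $H^j=H^j(\R;\R^n)$ and for the Hilbert-Schmidt norm of operators into $H^j$. The $L^2$ inner product and the $H^{-1}$-$H^1$ pairing are both denoted by $\ip{\cdot,\cdot}$, and $T_\gamma u=u(\cdot-\gamma)$.

\subsection{Deterministic setup}\label{s:det}
The following conditions are those of \cite{HH1}, except that the diffusion coefficients may differ.
\begin{itemize}
\item[(HA)] The matrix $D$ is diagonal and its smallest diagonal entry $\rho$ is positive.
\item[(Hf)] The function $f\in C^3(\R^n;\R^n)$ has a bounded third derivative, vanishes at $u_\pm\in\R^n$ and satisfies $(f(u)-f(\tilde u))\cdot(u-\tilde u)\le K_f|u-\tilde u|^2$.
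\item[(HTw)] The pair $(\Phi_0,c_0)$ solves $D\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$, and $\Phi_0-u_\pm$ and $\Phi_0'$ decay exponentially at $\pm\infty$.
\item[(HS)] The operator $\L=D\partial^2+c_0\partial+Df(\Phi_0):H^2\to L^2$ is Fredholm of index zero. Its kernel is spanned by $\Phi_0'$ and that of its adjoint by $\psi\in H^2$, with $\ip{\Phi_0',\psi}=1$. Its non-zero spectrum lies in $\{\mathrm{Re}\,\lambda<-2\beta_0\}$ for some $\beta_0>0$.
\end{itemize}
We set $X^j=\{v\in H^j:\ip{v,\psi}=0\}$ for $j\in\{-1,0,1\}$. The analytic semigroup $S(t)$ generated by $\L$ leaves $X^0$ invariant and satisfies $\nrm{S(t)v}_0\le Ke^{-\beta_0t}\nrm{v}_0$ there; see \cite[\S9.1]{HH1} and \cite{Hen}.

\subsection{Stochastic setup}\label{s:sto}
\begin{itemize}
\item[(Hg)] The function $g\in C^2(\R^n;\R^{n\times m})$ vanishes at $u_\pm$, and $Dg$ is bounded and globally Lipschitz.
\item[(HW)] The process $W$ is a cylindrical Wiener process, for a filtration that satisfies the usual conditions, on a separable Hilbert space $\H$ that embeds continuously in $C_b(\R;\R^m)$. The shifts $T_\gamma$ form a strongly continuous unitary group on $\H$.
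\item[(H$\Phi$)] The reference profiles $\Phi_\s$ satisfy $\nrm{\Phi_\s-\Phi_0}_1\le K_\Phi\s^2$.
\end{itemize}
A single Brownian motion corresponds to $m=1$ and $\H=\{\text{constants}\}$. Any translation invariant noise with a continuous covariance function is covered by taking its reproducing kernel space. Condition (H$\Phi$) admits both $\Phi_\s=\Phi_0$ and the profiles of \cite[Prop.~2.2]{HH1}. All seven conditions are assumed from now on, and $\e>0$ is fixed.

We write $|\cdot|$ for the norm of $\H$. An orthonormal basis of $\H$ satisfies $\sup_x\sum_k|e_k(x)|_{\R^m}^2<\infty$, so multiplication by a matrix function $G$ is a Hilbert-Schmidt map $\H\to L^2$ of norm at most $K\nrm{G}_{L^2}$. By \cite[Thm.~1.1]{LR}, each $u_0\in\Phi_0+L^2$ therefore gives rise to a unique adapted solution of \eqref{spde} with $U-\Phi_0\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T$. The conditions of that theorem are checked in \cite[Lem.~4.1]{HH1}, by an argument that does not need equal diffusion coefficients.

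Fix $\delta_*\in(0,1]$ so that $\ip{u',\psi}\ge\frac12$ whenever $\nrm{u-\Phi_0}_0\le\delta_*$. For such $u\in\Phi_0+H^1$, define the projection $Q_u$ and the vector $b(u)\in\H$ by
\[
Q_uw=w-\frac{\ip{w,\psi}}{\ip{u',\psi}}u',\qquad \ip{b(u),e}_\H=-\frac{\ip{g(u)e,\psi}}{\ip{u',\psi}},
\]
and set
\[
\mathcal K(u)=\tfrac12|b(u)|^2u''+[g(u)b(u)]',\quad
\mathcal M_\s(u)=Du''+f(u)+\s^2\mathcal K(u),\quad
a_\s(u)=-\frac{\ip{\mathcal M_\s(u),\psi}}{\ip{u',\psi}} .
\]
The phase of \cite{HH1,HH3} solves
\begin{equation}\label{phase}
d\Gamma=a_\s(u)\,dt+\s\ip{b(u),d\overline W}_\H,\qquad u=T_{-\Gamma}U,\qquad d\overline W=T_{-\Gamma}\,dW .
\end{equation}
In the original frame the coefficients depend on $\Gamma$ only through $T_\Gamma\psi\in H^1$, so this is a scalar SDE with locally Lipschitz random coefficients. We solve it until $V=u-\Phi_\s$ has $L^2$-norm $\delta_*/2$ and keep $\Gamma$ constant afterwards. By (HW), $\overline W$ is again a cylindrical Wiener process. It\^o's formula for $\ip{U,T_\Gamma\zeta}$, with $\zeta$ a test function, gives as in \cite[\S5]{HH1}
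\begin{equation}\label{frozen0}
dV=Q_u\mathcal M_\s(u)\,dt+\s Q_ug(u)\,d\overline W .
\end{equation}
We choose $\Gamma(0)$ so that $V(0)\in X^0$. For $u_0$ near $\Phi_\s$ the implicit function theorem allows this with $|\Gamma(0)|+\nrm{V(0)}_0\le K\nrm{u_0-\Phi_\s}_0$; see \cite[Prop.~2.3]{HH1}. By \eqref{frozen0} we then have $V(t)\in X^0$ throughout.

\subsection{Wave stability}\label{s:stb}
For $0<T\le\infty$ we introduce
\[
\tau=\inf\{t\ge0:N[V](t)>\eta\},\qquad p_\e(T,\eta,u_0)=\P(\tau<T).
\]
For small $\eta$ this is the probability estimated in \cite[Thm.~2.4]{HH1}.

Upon replacing the noise by a control $h\in\mathcal U_t=L^2(0,t;\H)$, we obtain the following problem for $u=\Phi_0+v^h$, along with its linearization:
\begin{equation}\label{ctl0}
\dot v^h=Q_u[Du''+f(u)+g(u)h],\qquad
\dot v^h_{\rm lin}=\L v^h_{\rm lin}+Q_{\Phi_0}g(\Phi_0)h .
\end{equation}
Both start from zero. Lemma \ref{l:skel} solves the first one for $\nrm h\le\delta_h$, with $\delta_h$ independent of $t$. We define
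\begin{equation}\label{cost}
\begin{aligned}
\cE(\eta)&=\inf\{\tfrac12\nrm h^2:\ t>0,\ h\in\mathcal U_t,\ \nrm h\le\delta_h,\ N[v^h](t)\ge\eta\},\\
\lambda_*&=\sup\{N[v^h_{\rm lin}](t):\ t>0,\ h\in\mathcal U_t,\ \nrm h\le1\}.
\end{aligned}
\end{equation}

\begin{prop}[see \S\ref{s:ctl}]\label{p:cost}
The constant $\lambda_*$ is finite. It vanishes if and only if $g(\Phi_0)e\in\mathrm{span}\{\Phi_0'\}$ for all $e\in\H$. If $\lambda_*>0$, then for all sufficiently small $0\le\eta'\le\eta$ we have
\begin{equation}\label{Elip}
\Big|\cE(\eta)-\frac{\eta}{2\lambda_*}\Big|\le K\eta^{3/2},\qquad 0\le\cE(\eta)-\cE(\eta')\le\frac{\eta-\eta'}{\lambda_*}.
\end{equation}
\end{prop}

Our first main result bounds $p_\e$ from both sides with the same exponent. It involves the large parameter $\Lambda=\eta/\s^2$.

\begin{thm}[see \S\ref{s:exit}]\label{t:main}
Suppose that $\lambda_*>0$. There are positive constants $\delta_\eta,\delta_\s,\delta_0,K$ so that for all $0<\eta\le\delta_\eta$, all $0<\s\le\delta_\s\sqrt\eta$ and all $u_0$ with $\nrm{V(0)}_0^2\le\eta$, we have
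\begin{align}
p_\e(T,\eta,u_0)&\le\Lambda^K\Big[T+e^{K\sqrt\eta\,\nrm{V(0)}_0/\s^2}\Big]e^{-\cE(\eta)/\s^2}&&\text{for } T>0,\label{up}\\
p_\e(T,\eta,u_0)&\ge1-\exp\big[-\Lambda^{-2}\,T\,e^{-\cE(\eta)/\s^2}\big]&&\text{for } T\ge K\ln\Lambda.\label{low}
\end{align}
If in addition $\nrm{V(0)}_0\le\delta_0\sqrt\eta$, then
\begin{equation}\label{mean}
\Lambda^{-K}e^{\cE(\eta)/\s^2}\le\E\tau\le2\Lambda^2e^{\cE(\eta)/\s^2}.
\end{equation}
\end{thm}

The second shows that the single number $\E\tau$ governs the whole distribution.

\begin{thm}[see \S\ref{s:law}]\label{t:law}
The constants in Theorem \ref{t:main} can be chosen so that $\nrm{V(0)}_0\le\delta_0\sqrt\eta$ also implies
\[
\sup_{T>0}\big|p_\e(T,\eta,u_0)-\big(1-e^{-T/\E\tau}\big)\big|\le e^{-\cE(\eta)/(3\s^2)} .
\]
\end{thm}

We now turn to $\lambda_*=0$. In the setting of \cite{HH1}, where $D=\rho I$ and $W=\beta$ is a single Brownian motion, this means that $g(\Phi_0)=\vartheta\Phi_0'$ for some $\vartheta\in\R$. There we use the profile of \cite[Prop.~2.6]{HH1},
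\begin{equation}\label{rigid}
\Phi_\s=\Phi_0(s_\s\,\cdot),\qquad s_\s=[1+\s^2\vartheta^2/(2\rho)]^{1/2}.
\end{equation}

\begin{thm}[see \S\ref{s:rig}]\label{t:rig}
Suppose that $\lambda_*=0$. There are positive constants $\delta_\eta,\delta_\s,\alpha,\mu,K$ so that the following holds for all $0<\eta\le\delta_\eta$ and $0<\s\le\delta_\s$.
\begin{itemize}
\item[(i)] For every $T>0$ we have
\[
p_\e(T,\eta,u_0)\le\big(K\nrm{V(0)}_0^2/\eta\big)^{\mu/\s^2}+T\big(K\s^4/\eta\big)^{\mu/\s^2}.
\]
\item[(ii)] If $D=\rho I$, $W=\beta$ and $\Phi_\s$ is given by \eqref{rigid}, then
\begin{equation}\label{forever}
\P\Big(\sup_{t\ge0}\Big[e^{\alpha t}\nrm{V(t)}_0^2+\int_0^te^{\alpha s}\nrm{V(s)}_1^2\,ds\Big]>\eta\Big)\le\Big(\frac{K\nrm{V(0)}_0^2}{\eta}\Big)^{\mu/\s^2}.
\end{equation}
Almost surely outside this event, $\Gamma(t)-s_\s^{-1}(c_0t-\s\vartheta\beta_t)$ has a finite limit as $t\to\infty$.
\end{itemize}
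\end{thm}

In general, only the constants in \eqref{forever} can be improved.

\begin{prop}[see \S\ref{s:rig}]\label{p:nag}
Consider \eqref{nag} with $\Phi_0(x)=(1+e^{-x/\sqrt2})^{-1}$ and the profile \eqref{rigid}. For all sufficiently small $\s,\eta>0$ and all $0<r_0\le\sqrt\eta$, we have
\[
\sup\{p_\e(\infty,\eta,u_0):\nrm{u_0-\Phi_\s}_0=r_0\}\ge\big(r_0^2/(8\eta)\big)^{3/\s^2}.
\]
\end{prop}

\subsection{Interpretation}\label{s:int}
\paragraph{Orbital stability}
For $u_0=\Phi_\s$ and every $T\ge K\ln\Lambda$, Theorem \ref{t:main} states that
\[
p_\e(T,\eta,\Phi_\s)=\Lambda^{O(1)}\min\{1,Te^{-\cE(\eta)/\s^2}\}.
\]
For this initial condition, a bound $2Te^{-\mu\eta/\s^2}$ for all $T\ge1$ and small $\s$ is hence true when $\mu<\cE(\eta)/\eta$ and false when $\mu>\cE(\eta)/\eta$. This threshold tends to $1/(2\lambda_*)$ as $\eta\downarrow0$. The theorem applies to every spectrally stable pulse of \eqref{fhn} around the origin. Indeed, $g(\Phi_0)=\vartheta\Phi_0'$ would make the first component monotone, which forces $\Phi_0=0$.

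\paragraph{Exponential stability}
Under the assumptions of \cite{HH1} we obtain a dichotomy. If $g(\Phi_0)$ is a multiple of $\Phi_0'$, then small perturbations decay for all time with high probability. Otherwise $\tau$ is finite almost surely, even when $V(0)=0$.

\section{Preliminary estimates}\label{s:pre}

In this section we bound the nonlinearities in \eqref{frozen0} and derive the energy estimate on which the later arguments rest. Constants $K$ depend only on the equation, on $\e$ and on $K_\Phi$. They never depend on the length of a time interval.

\subsection{Bounds on the nonlinearities}
For $u=\Phi_0+v$ we write $\mathcal N(v)=f(u)-f(\Phi_0)-Df(\Phi_0)v$ and
\[
F(v)=Q_u\mathcal N(v),\qquad B(v)=Q_ug(u)=g(u)+u'\otimes b(u),\qquad R(v)=Q_u\mathcal K(u).
\]
Since $Q_uu'=0$ and $\ip{\L v,\psi}=0$, we have $Q_u\mathcal M_\s(u)=\L v+F(v)+\s^2R(v)$. Dropping the bar on $\overline W$, equation \eqref{frozen0} becomes
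\begin{equation}\label{frozen}
dV=[\L V+F_\s(V)]\,dt+\s B_\s(V)\,dW,
\end{equation}
in which $v_\s=\Phi_\s-\Phi_0$ and
\[
F_\s(v)=\L v_\s+F(v_\s+v)+\s^2R(v_\s+v),\qquad B_\s(v)=B(v_\s+v).
\]

\begin{lem}\label{l:nl}
Let $v,w\in H^1$ satisfy $\nrm v_0,\nrm{v+w}_0\le\delta_*$.
\begin{itemize}
\item[(i)] With $\mathfrak d=\nrm w_1+\nrm v_1\nrm w_0$, we have
\begin{align*}
\nrm{F(v+w)-F(v)}_{-1}&\le K(\nrm v_0+\nrm w_0)\mathfrak d,\\
\nrm{B(v+w)-B(v)}_0+\nrm{R(v+w)-R(v)}_{-1}&\le K\mathfrak d,\\
\nrm{B(v+w)-B(v)}_{-1}&\le K\nrm w_0 .
\end{align*}
\item[(ii)] If $\nrm v_1\le\delta_*$, then $F(v+w)=F(v)+DF(v)w+F_2$ and $B(v+w)=B(v)+DB(v)w+B_2$, where for $j\in\{-1,0\}$
\begin{align*}
\nrm{DF(v)w}_0&\le K\nrm v_1\nrm w_1,&\nrm{F_2}_0&\le K\nrm w_1^2,\\
\nrm{DB(v)w}_j&\le K\nrm w_{j+1},&\nrm{B_2}_0&\le K\nrm w_0\nrm w_1 .
\end{align*}
\end{itemize}
\end{lem}
\begin{proof}
The operator $Q_u$ on $H^{-1}$, the Hilbert-Schmidt operator $g(u)$ and the vector $b(u)$ are bounded Lipschitz functions of $v\in L^2$. This gives the bounds on $B$ in (i). It also shows that $\nrm{\mathcal K(u)}_{-1}\le K(1+\nrm v_1)$ and $\nrm{\mathcal K(u+w)-\mathcal K(u)}_{-1}\le K\mathfrak d$, which gives the bound on $R$. With $\omega=|v|+|w|$ we have $|\mathcal N(v+w)-\mathcal N(v)|\le K(\omega+\omega^2)|w|$ pointwise. Since $L^1$ and $L^2$ embed in $H^{-1}$, we find
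\[
\nrm{\mathcal N(v+w)-\mathcal N(v)}_{-1}\le K(\nrm v_0+\nrm w_0)\nrm w_1,\qquad \nrm{\mathcal N(v)}_{-1}\le K\nrm v_0\nrm v_1,
\]
and the bound on $F$ follows.

For (ii), write $F=\mathcal N+\nu u'$ with $\nu=-\ip{\mathcal N,\psi}/\ip{u',\psi}$, so that $|\nu|\le K\nrm v_1^2$. The inequality $\nrm w_\infty^2\le\nrm w_0\nrm w_1$ implies $\nrm{|w|^2+|w|^3}_{L^2}\le K\nrm w_0\nrm w_1$. Hence the first order Taylor remainders $\mathcal N_2,\nu_2,g_2,b_2$ of $\mathcal N,\nu,g,b$ are all bounded by $K\nrm w_0\nrm w_1$. The derivatives in the direction $w$ are bounded by $K\nrm v_1\nrm w_0$ for $\mathcal N,\nu$ and by $K\nrm w_0$ for $g,b$. The claims now follow from the product rule and
\[
F_2=\mathcal N_2+\nu_2u'+(D\nu\,w+\nu_2)w',\qquad B_2=g_2+u'\otimes b_2+w'\otimes[b(u+w)-b(u)].\qedhere
\]
\end{proof}

For $\nrm v_0\le\delta_*/2$ and small $\s$, item (i) yields
\begin{equation}\label{sig}
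\nrm{F_\s(v)-F(v)}_{-1}+\nrm{B_\s(v)-B(v)}_0\le K\s^2(1+\nrm v_1),\qquad\nrm{B_\s(v)-B(v)}_{-1}\le K\s^2 .
\end{equation}

\subsection{Energy estimates}
\begin{lem}\label{l:ip}
There is an inner product $(\cdot,\cdot)_*$ on $X^0$ with $\nrm v_0\le\nrm v_*\le K\nrm v_0$ that extends to $X^1\times X^{-1}$ and satisfies
\[
|(v,\phi)_*|\le K\nrm v_1\nrm\phi_{-1},\qquad (v,\L v)_*\le-\rho\nrm v_1^2 .
\]
\end{lem}
\begin{proof}
Choose $C>0$ with $\ip{\L v,v}\le-\rho\nrm v_1^2+C\nrm v_0^2$ and set
\[
(v,w)_*=\ip{v,w}+2C\int_0^\infty\ip{S(t)v,S(t)w}\,dt .
\]
For $z=S(t)v$ we have $\frac d{dt}\nrm z_{-1}^2\le-\rho\nrm z_0^2+K\nrm z_{-1}^2$, so $\int_0^1\nrm z_0^2\le K\nrm v_{-1}^2$. The decay of $S$ on $X^0$ improves this to $\int_0^\infty\nrm z_0^2\le K\nrm v_{-1}^2$, which gives the upper bounds. For $v\in H^2\cap X^0$ and $w=\L v$ the integral in the definition equals $-\frac12\nrm v_0^2$. The last claim follows by density.
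\end{proof}

We apply It\^o's formula for the squared norm \cite[Thm.~4.2.5]{PR} in the Gelfand triple built from $X^1$ and $(X^0,(\cdot,\cdot)_*)$. All solutions below have paths in $C(X^0)\cap L^2(X^1)$ and drifts in $L^2(X^{-1})$.

Call a random variable $\Xi\ge0$ \emph{standard} if $\P(\Xi>x)\le e^{-x}$ for all $x\ge0$. If $M$ is a continuous local martingale with $M_0=0$ and $c>0$ is a constant, then the maximal inequality for $\exp(M/c-\ip M/2c^2)$ provides a standard $\Xi$ with
\begin{equation}\label{mart}
M_s\le\frac{\ip M_s}{2c}+c\,\Xi\qquad\text{for all }s .
\end{equation}
Fix $0<\kappa\le\min\{1,\e/2\}$ with $4\kappa\nrm v_*^2\le\rho\nrm v_0^2$. Given a time $t$ and a stopping time $\tau$, we write
\[
\varpi(s)=e^{-\kappa(t-s)},\qquad \tn z^2=\sup_{s\le t\wedge\tau}\varpi(s)\nrm{z(s)}_0^2+\int_0^{t\wedge\tau}\varpi\nrm z_1^2\,ds .
\]
Note that $N[z](s)\le e^{\kappa(t-s)}\tn z^2$ for $s\le t\wedge\tau$.

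\begin{lem}\label{l:en}
There is $\delta_1>0$ with the following property. Suppose that $dz=[\L z+\phi]\,ds+\Sigma\,dW$ on $[0,t\wedge\tau]$, with
\[
\nrm\phi_{-1}+\nrm\Sigma_0\le\delta_1\nrm z_1+m_1\nrm z_0+m_2,\qquad \varpi\nrm\Sigma_{-1}^2\le\varsigma^2 .
\]
Here $\varsigma$ is a constant, $m_1,m_2\ge0$ are adapted, and the integral of $m_1^2$ over any subinterval of length at most one is at most $\delta_1$. Then there is a standard $\Xi$ for which
\[
\tn z^2\le K\Big[e^{-\kappa t}\nrm{z(0)}_0^2+\int_0^{t\wedge\tau}\varpi m_2^2\,ds+\varsigma^2\,\Xi\Big].
\]
\end{lem}
\begin{proof}
For small $\delta_1$, Lemma \ref{l:ip} and Young's inequality give
\[
d\nrm z_*^2\le\big[-\tfrac32\rho\nrm z_1^2+K_1m_1^2\nrm z_*^2+Km_2^2\big]ds+2(z,\Sigma\,dW)_* .
\]
The function $\upsilon(s)=K_1\int_0^se^{-(s-s')}m_1^2\,ds'$ is at most $2K_1\delta_1$, which we may assume to be at most $\kappa$. The weight $\tilde\varpi=e^{-\upsilon}\varpi$ is hence comparable to $\varpi$, and $\tilde\varpi'\le(2\kappa-K_1m_1^2)\tilde\varpi$. We obtain
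\[
\tilde\varpi(s)\nrm{z(s)}_*^2+\rho\int_0^s\tilde\varpi\nrm z_1^2\le e^{-\kappa t}\nrm{z(0)}_*^2+K\int_0^s\varpi m_2^2+M_s,
\]
where $\ip M_s\le K_2\varsigma^2\int_0^s\tilde\varpi\nrm z_1^2$. Now apply \eqref{mart} with $c=K_2\varsigma^2/\rho$.
\end{proof}

\section{The control problem}\label{s:ctl}

In this section we establish Proposition \ref{p:cost} and construct the controls by which the noise will be shifted. Extending paths by zero to negative times, we introduce the history
\[
Z_t[v]=\big(v(t),v(t-\cdot)\big)\in\mathbb H=L^2\times L^2\big((0,\infty),e^{-\e s}ds;H^1\big),
\]
which has $\nrm{Z_t[v]}^2=N[v](t)$. We write $\Z_t(h)=Z_t[v^h]$ and $\A_th=Z_t[v^h_{\rm lin}]$. After reversing time, each $\A_t$ is the restriction of one operator $\A$ on $L^2(0,\infty;\H)$, and $\nrm\A^2=\lambda_*$. Let $Y$ be the solution of
\begin{equation}\label{OU}
dY=\L Y\,ds+B(0)\,dW,\qquad Y(0)=0 .
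\end{equation}
Then $Z_t[Y]$ is centered Gaussian with covariance $\A_t\A_t^*$. Lemma \ref{l:en} bounds $\E\nrm{Z_t[Y]}^2$ uniformly in $t$, so $\A$ is Hilbert-Schmidt.

\subsection{The minimal energy}
\begin{lem}\label{l:skel}
Equip $\mathcal X=C([0,t];X^1)$ with the norm of $L^\infty(H^1)\cap L^2(H^1)$. There is $\delta_h>0$ so that for all $t$ and $\nrm h\le\delta_h$, the problem $\dot v=\L v+F(v)+B(v)h$, $v(0)=0$, has a unique small solution $v^h\in\mathcal X$. For two such controls we have $\nrm{v^{h+k}-v^h}_{\mathcal X}\le K\nrm k$, together with
\begin{align}
\nrm{\Z_t(h+k)-\Z_t(h)-\A_tk}&\le K(\nrm h+\nrm k)\nrm k,\label{nearlin}\\
\nrm{\Z_t(h+k)-\Z_t(h)}^2&\le K\int_0^t\varpi|k|^2\,ds.\label{fade}
\end{align}
\end{lem}
\begin{proof}
The solution of $\dot v=\L v+\phi$, $v(0)=0$, satisfies $\nrm v_{\mathcal X}\le K\nrm\phi_{L^2(X^0)}$. To see this, test with $v$ in $(\cdot,\cdot)_*$ and then with $-v''$ in $L^2$. By Lemma \ref{l:nl}(ii),
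\[
\nrm{F(v+w)-F(v)+[B(v+w)-B(v)]h}_{L^2(X^0)}\le K(\nrm v_{\mathcal X}+\nrm w_{\mathcal X}+\nrm h)\nrm w_{\mathcal X}.
\]
The contraction principle gives existence and the Lipschitz bound. With $v=v^h$ and $w=v^{h+k}-v^h$, the function $w-v^k_{\rm lin}$ is forced by the expression above plus $[B(v+w)-B(0)]k$, which gives \eqref{nearlin}. For \eqref{fade}, apply Lemma \ref{l:en} to $w$ with $m_1=K|h|$, $m_2=K|k|$ and $\Sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cost}]
We have seen that $\lambda_*<\infty$, and $\A=0$ if and only if $B(0)=Q_{\Phi_0}g(\Phi_0)=0$. Assume now that $\lambda_*>0$ and set $\mathsf M(s)=\sup\{\nrm{\Z_t(h)}:t>0,\ \nrm h\le s\}$. We claim that
\begin{equation}\label{M}
\big|\mathsf M(s')-\mathsf M(s)-\sqrt{\lambda_*}(s'-s)\big|\le Ks'(s'-s),\qquad 0\le s<s'\le\delta_h .
\end{equation}
For $s=0$ this is immediate from \eqref{nearlin}. Otherwise put $c=s'/s$. For $\nrm h\le s$, \eqref{nearlin} gives
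\[
\nrm{\Z_t(ch)-\Z_t(h)}\le(\sqrt{\lambda_*}+Ks')(s'-s),\qquad\nrm{\Z_t(ch)-c\Z_t(h)}\le Ks'(s'-s).
\]
The first inequality is the upper bound in \eqref{M}. The second implies $\mathsf M(s')-\mathsf M(s)\ge(s'-s)(\mathsf M(s)/s-Ks')$, which is the lower bound in view of the case $s=0$.

Hence $\mathsf M$ is invertible near zero and $\cE(\eta)=\frac12\mathsf M^{-1}(\sqrt\eta)^2$. By \eqref{M} this function is Lipschitz, with derivative $1/(2\lambda_*)+O(\sqrt\eta)$ almost everywhere.
\end{proof}

\subsection{Convex subproblems}
From here until the end of \S\ref{s:law} we assume that $\lambda_*>0$, that $r=\sqrt\eta$ is sufficiently small and that $\Lambda$ is sufficiently large. We abbreviate $\cE=\cE(\eta)$ and note that $\s\le r$ and $\eta/(4\lambda_*)\le\cE\le\eta/\lambda_*$.

Set $\Theta=2/\lambda_*$ and fix an orthogonal projection $\Pi$ on $\mathbb H$ of finite rank $d$ for which
\begin{equation}\label{Pi}
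\nrm{\Pi^\perp\A}_{HS}^2\le\lambda_*/100 .
\end{equation}
For $t\ge0$ and $y\in\mathrm{Range}(\Pi)$ with $\nrm y\le r$, we define
\[
\Psi_y(Z)=\nrm Z^2-\nrm{\Pi Z-y}^2,\qquad J(h)=\Psi_y(\Z_t(h)),
\]
where $h$ ranges over $\mathcal B=\{h\in\mathcal U_t:\nrm h\le20r/\sqrt{\lambda_*}\}$. The point of $\Psi_y$ is that it is affine in the directions where $\A$ is large:
\begin{equation}\label{Psi}
\Psi_y(Z+Z')=\Psi_y(Z)+\ip{2y+2\Pi^\perp Z,Z'}_{\mathbb H}+\nrm{\Pi^\perp Z'}^2 .
\end{equation}

We express the gradient of $J$ through an adjoint problem. Fix $h\in\mathcal B$, write $v=v^h$ and set
\[
\L(s)x=\L x+DF(v(s))x+[DB(v(s))x]h(s),\qquad \zeta=(\zeta_0,\zeta_1)=2y+2\Pi^\perp\Z_t(h).
\]
Let $p$ be the variational solution of the linear backward problem
\[
-\tfrac d{ds}(p,x)_*=(p,\L(s)x)_*+e^{-\e(t-s)}\ip{\zeta_1(t-s),x}_{H^1},\qquad(p(t),x)_*=\ip{\zeta_0,x},\qquad x\in X^1 .
\]
Taking $x=p$ gives the a priori bound
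\[
-\tfrac d{ds}\nrm p_*^2\le-\rho\nrm p_1^2+K|h|^2\nrm p_*^2+Ke^{-2\e(t-s)}\nrm{\zeta_1(t-s)}_1^2,
\]
so $p$ exists by Galerkin's method. Multiplying by $\varpi^{-2}$ and using $\nrm\zeta\le Kr$, we find
\begin{equation}\label{adj}
\sup_{s\le t}\varpi^{-2}\nrm p_0^2+\int_0^t\varpi^{-2}\nrm p_1^2\,ds\le K\eta .
\end{equation}
Whenever $dw=[\L(s)w+\phi]\,ds+\Sigma\,dW$ on $[0,t]$, the product rule for $(p,w)_*$ yields
\begin{equation}\label{dual}
\ip{\zeta,Z_t[w]}_{\mathbb H}=(p(0),w(0))_*+\int_0^t(p,\phi)_*\,ds+\int_0^t(p,\Sigma\,dW)_* .
\end{equation}
We define $\nabla J(h)\in\mathcal U_t$ by $\ip{\nabla J(h)(s),e}_\H=(p(s),B(v(s))e)_*$.

\begin{lem}\label{l:tilt}
For each $t$ and $y$ there exist $\theta\in[0,\Theta]$ and $h\in\mathcal B$ with $h=\theta\nabla J(h)$ and $J(h)\le\eta$, such that for all $k\in\mathcal B$
\begin{equation}\label{tilt}
\cE+\frac{\eta-J(h)}{\lambda_*}\le\tfrac12\nrm h^2+\theta\big(\eta-J(h)\big)\le\tfrac12\nrm k^2+\Theta\big(\eta-J(k)\big)_+ .
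\end{equation}
\end{lem}
\begin{proof}
Let $h,h+k\in\mathcal B$ and $w=v^{h+k}-v^h$. By \eqref{Psi} and \eqref{dual},
\[
J(h+k)-J(h)-\ip{\nabla J(h),k}=\int_0^t\big(p,F_2+B_2h+[B(v+w)-B(v)]k\big)_*\,ds+\nrm{\Pi^\perp Z_t[w]}^2 .
\]
The integral is bounded by $Kr\nrm k^2$, on account of \eqref{adj} and Lemmas \ref{l:nl} and \ref{l:skel}. The last term is at most $(\sqrt{\lambda_*}/10+Kr)^2\nrm k^2$ by \eqref{nearlin}. The total is hence at most $\frac18\lambda_*\nrm k^2$ in absolute value.

For $0\le\theta\le\Theta$ the continuous function $I_\theta(h)=\frac12\nrm h^2-\theta J(h)$ therefore satisfies
\[
I_\theta(h+k)\ge I_\theta(h)+\ip{\nabla I_\theta(h),k}+\tfrac14\nrm k^2 .
\]
It is strongly convex and has a unique minimizer $h_\theta\in\mathcal B$. Since $\nabla J(0)=2\A_t^*y$, the inequality $I_\theta(h_\theta)\le I_\theta(0)$ gives $\nrm{h_\theta}\le16r/\sqrt{\lambda_*}$. So $h_\theta$ is an interior point and $h_\theta=\theta\nabla J(h_\theta)$. It depends continuously on $\theta$, because $\frac14\nrm{h_\theta-h_{\theta'}}^2\le2|\theta-\theta'|\sup_{\mathcal B}|J|$.

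We have $J(h_0)=-\nrm y^2<\eta$. Let $\theta$ be the first value with $J(h_\theta)=\eta$, or $\theta=\Theta$ if there is none, and set $h=h_\theta$. Minimality gives the second inequality in \eqref{tilt}. For the first, note that $\theta(\eta-J(h))=\Theta(\eta-J(h))$ in both cases. In addition, $\nrm{\Z_t(h)}^2\ge J(h)_+$ and \eqref{Elip} imply that $\frac12\nrm h^2\ge\cE-(\eta-J(h))/\lambda_*$.
\end{proof}

\section{Fluctuations around a controlled path}\label{s:flc}

In this section we expand $\Psi_y(Z_t[V])$ after shifting the noise. In order to be able to restart the process later, we work under the following condition.
\begin{itemize}
\item[(hSol)] The process $V$ solves \eqref{frozen} up to a stopping time $\tau$, and $N[V]\le\eta$ on $[0,\tau]$. The initial value $V(0)\in X^0$ may be random, and $\nrm{V(0)}_0\le r_0$ for a constant $r_0\le r$.
\end{itemize}
Fix $t$, $y$ and $h\in\mathcal B$ as in \S\ref{s:ctl}. By Girsanov's theorem, $\widetilde W=W-\s^{-1}\int_0^\cdot h\,ds$ is a cylindrical Wiener process on $[0,t]$ under the measure $\widetilde\P$ determined by
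\begin{equation}\label{girs}
\frac{d\P}{d\widetilde\P}=\exp\Big[-\frac{\widetilde W(h)}\s-\frac{\nrm h^2}{2\s^2}\Big],\qquad \widetilde W(h)=\int_0^t\ip{h,d\widetilde W}_\H .
\end{equation}

\begin{prop}\label{p:flc}
Assume (hSol). On $\{\tau\ge t\}$, define $\mathcal R$ by
\[
\Psi_y(Z_t[V])=J(h)+\s\widetilde W(\nabla J(h))+\mathcal R .
\]
Then, uniformly in $t$, $y$ and $h$,
\[
\widetilde\E\big[\mathbf 1_{\tau\ge t}\,e^{\Theta|\mathcal R|/\s^2}\big]\le K\exp\big[Krr_0e^{-\kappa t}/\s^2\big].
\]
\end{prop}

We work under $\widetilde\P$ and let $Y$ solve \eqref{OU} with $\widetilde W$. We write $v=v^h$, $w=V-v$ and $z=w-\s Y$.

\begin{lem}\label{l:wz}
There are standard variables $\Xi_1,\Xi_2$ for which
\[
\tn w^2\le K\big[r_0^2e^{-\kappa t}+\s^2(1+\Xi_1)\big],\qquad
\tn z^2\le K\big[r_0^2e^{-\kappa t}+\eta\s^2(1+\Xi_1+\Xi_2)\big].
\]
\end{lem}
\begin{proof}
We have $dw=[\L w+\phi]\,ds+\s B_\s(V)\,d\widetilde W$ with $\phi=F_\s(V)-F(v)+[B_\s(V)-B(v)]h$. Since $\nrm v_1+\nrm w_0\le Kr$, Lemma \ref{l:nl} and \eqref{sig} give
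\begin{gather*}
\nrm\phi_{-1}\le Kr\nrm w_1+K|h|\nrm w_0+K\s^2(1+|h|),\\
\nrm{B_\s(V)-B(0)}_0\le K(r+\nrm w_1),\qquad\nrm{B_\s(V)-B(0)}_{-1}\le Kr .
\end{gather*}
Lemma \ref{l:en} with $m_1=K|h|$, $m_2=K\s(1+|h|)$ and $\varsigma=K\s$ gives the first bound. The process $z$ has the same forcing $\phi$ and the noise coefficient $\Sigma=\s[B_\s(V)-B(0)]$. We now take $m_1=0$, $m_2=\nrm\phi_{-1}+\nrm\Sigma_0$ and $\varsigma=K\s r$, and note that $\int\varpi m_2^2\le K\eta(\tn w^2+\s^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flc}]
On $\{\tau\ge t\}$, the identities \eqref{Psi} and \eqref{dual} give
\begin{align*}
\mathcal R={}&(p(0),V(0))_*+\int_0^t(p,F_2+B_2h)_*\,ds+\int_0^t\big(p,[F_\s-F](V)+[B_\s-B](V)h\big)_*\,ds\\
&+M_t+\nrm{\Pi^\perp Z_t[w]}^2,
\end{align*}
in which $M=\s\int_0^{\cdot\wedge\tau}(p,[B_\s(V)-B(v)]\,d\widetilde W)_*$. By \eqref{adj}, \eqref{sig} and Lemma \ref{l:nl}(ii), the first three terms are bounded by $Krr_0e^{-\kappa t}$, $Kr\tn w^2$ and $Kr\s^2(1+\tn w)$ respectively. In addition, $\ip M_t\le K\s^2\eta(\s^4+\tn w^2)$. Applying \eqref{mart} to $\pm M$ with $c=r\s^2$ gives
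\[
|M_t|\le Kr(\s^4+\tn w^2)+r\s^2(\Xi_3+\Xi_4).
\]
The last term is at most $2\s^2\nrm{\Pi^\perp Z_t[Y]}^2+2\tn z^2$. Lemma \ref{l:wz} now leads to
\[
|\mathcal R|\le Krr_0e^{-\kappa t}+2\s^2\nrm{\Pi^\perp Z_t[Y]}^2+Kr\s^2(1+\Xi_1+\dots+\Xi_4).
\]
A centered Gaussian vector $G$ in a Hilbert space has $\E e^{c\nrm G^2}\le(1-2c\E\nrm G^2)^{-1/2}$ whenever the bracket is positive. By \eqref{Pi} this applies to $G=\Pi^\perp Z_t[Y]$ with $c=10\Theta$. Standard variables satisfy $\E e^{\Xi/2}\le2$. For small $r$, H\"older's inequality with five factors completes the proof.
\end{proof}

\section{Exit probabilities}\label{s:exit}

In this section we prove Theorem \ref{t:main}. It follows from the two results below, which are used again in \S\ref{s:law}.

\begin{prop}\label{p:up}
Assume (hSol), with $N[V](\tau)=\eta$ on $\{\tau<\infty\}$. Then for every $t\ge0$,
\[
\P(t\le\tau\le t+1)\le\Lambda^K\exp\big[-(\cE-Krr_0e^{-\kappa t})/\s^2\big].
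\]
\end{prop}

\begin{prop}\label{p:low}
Assume (hSol). Then for every $T\ge8\kappa^{-1}\ln\Lambda$,
\[
\P(\tau\ge T)\le\exp\big[-\Lambda^{-2}Te^{-\cE/\s^2}\big].
\]
\end{prop}

For the upper bound we first consider a fixed time. We then show that $N[V]$ cannot grow much between the points of a fine grid.

\begin{lem}\label{l:fix}
Assume (hSol). For all $t\ge0$ and $x\ge0$ we have
\[
\P\big(\tau\ge t,\ N[V](t)\ge\eta-x\big)\le K\Lambda^{d/2}\exp\big[-(\cE-\Theta x-Krr_0e^{-\kappa t})/\s^2\big].
\]
\end{lem}
\begin{proof}
The ball of radius $r$ in $\mathrm{Range}(\Pi)$ contains a $\s$-net of at most $(3r/\s)^d$ points. Our event is covered by the sets
\[
A_y=\{\tau\ge t,\ \Psi_y(Z_t[V])\ge\eta-x-\s^2\},
\]
with $y$ in this net. Fix $y$ and take $(\theta,h)$ from Lemma \ref{l:tilt}. Since $h=\theta\nabla J(h)$, on $A_y$ we have
\[
\tfrac12\nrm h^2+\s\widetilde W(h)\ge\tfrac12\nrm h^2+\theta\big(\eta-J(h)-x-\s^2-\mathcal R\big)\ge\cE-\Theta(x+\s^2+|\mathcal R|).
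\]
Insert this into \eqref{girs} and apply Proposition \ref{p:flc}.
\end{proof}

\begin{lem}\label{l:short}
Assume (hSol), fix $t\ge0$ and write $\Delta=\Lambda^{-3}$. Outside an event of probability $2e^{-\Lambda^2}$ we have
\[
N[V](s)\le N[V](t)+K(\s^2+r_0^2e^{-\kappa t})\qquad\text{for all }t\le s\le(t+\Delta)\wedge\tau .
\]
\end{lem}
\begin{proof}
Collecting the terms in \eqref{frozen0} that commute with Fourier multipliers, we write
\[
dV=\big[(D+\tfrac12\s^2|b|^2)V''+a_\s V'+\phi_1+\phi_2\big]ds+\s[V'\otimes b+\Sigma_1]\,dW .
\]
Here $\Sigma_1=g(u)+\Phi_\s'\otimes b$ and
\[
\phi_1=Df(\Phi_0)V+\mathcal N(v_\s+V)+(a_\s-c_0)\Phi_\s',\qquad\phi_2=\L v_\s+\s^2\big(\tfrac12|b|^2\Phi_\s''+[g(u)b]'\big).
\]
Using $\nrm{\mathcal N(v)}_0\le K\nrm v_0\nrm v_1$ and
\begin{equation}\label{speed}
a_\s-c_0=-\ip{\mathcal N+\s^2\mathcal K,\psi}/\ip{u',\psi},
\end{equation}
we find $\nrm{\phi_1}_0\le Kr(1+\nrm V_1)$, $\nrm{\phi_2}_{-1}\le K\s^2$ and $\nrm{\Sigma_1}_0\le K$. Let $x$ be either $V$ or its projection $V_{\rm hi}$ onto the frequencies of modulus at least $\Lambda$. Since $\ip{x,x'}=0$, we get
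\[
d\nrm x_0^2\le\big[-2\rho\nrm{x'}_0^2+Kr\nrm x_0(1+\nrm V_1)+K\s^2(1+\nrm x_1^2)\big]ds+dM,
\]
with $d\ip M\le K\s^2\nrm x_0^2\,ds$.

For $x=V$ the drift is at most $K\eta$. Applying \eqref{mart} from time $t$ with $c=\s^2\Lambda^{-2}$ gives
\[
\nrm{V(s)}_0^2-\nrm{V(t)}_0^2\le K\s^2(1+\Lambda^{-2}\Xi_1).
\]
For $x=V_{\rm hi}$ we have $\Lambda\nrm x_0\le\nrm{x'}_0$ and $\nrm{V-x}_1\le2\Lambda r$. The drift is hence at most $-\rho\nrm x_1^2+K\eta$, while $d\ip M\le K\s^2\Lambda^{-2}\nrm x_1^2\,ds$. We multiply by $\exp[-\frac12\rho\Lambda^2(t+\Delta-s)]$, which is at least $\frac12$ on $[t,t+\Delta]$. Integrating from $0$ and using \eqref{mart} with $c=K\s^2\Lambda^{-2}$, we obtain
\[
\int_t^s\nrm{V_{\rm hi}}_1^2\le K\big[r_0^2e^{-\kappa t}+\eta\Lambda^{-2}+\s^2\Lambda^{-2}\Xi_2\big].
\]
Finally, $\int_t^s\nrm{V-V_{\rm hi}}_1^2\le4\Lambda^2\eta\Delta=4\s^2$. The claim follows on the event where $\Xi_1,\Xi_2\le\Lambda^2$.
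\end{proof}

\begin{proof}[Proof of Proposition \ref{p:up}]
Suppose that $t\le\tau\le t+\Delta$. Outside the exceptional event of Lemma \ref{l:short}, we have $N[V](t)\ge\eta-K(\s^2+rr_0e^{-\kappa t})$. Apply Lemma \ref{l:fix}, note that $e^{-\Lambda^2}\le e^{-\cE/\s^2}$, and sum over $\lceil\Lambda^3\rceil$ consecutive intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Set $L=4\kappa^{-1}\ln\Lambda$. Since $\mathsf M(\sqrt{2\cE})=r$, there is a control of energy at most $\cE$ whose final history has norm at least $r(1-\Lambda^{-2})$. We pad it with zeros at the start if necessary and keep only its last $L$ time units. By \eqref{fade} this produces $k\in\mathcal U_L$ with
\[
\tfrac12\nrm k^2\le\cE,\qquad\eta-\s^2\le\nrm{\Z_L(k)}^2\le\eta .
\]
Take $t=L$ and $y=\Pi\Z_L(k)$, so that $J(k)\ge\eta-\s^2$. By \eqref{tilt}, the control $h$ of Lemma \ref{l:tilt} satisfies
\[
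0\le\eta-J(h)\le2\s^2,\qquad\big|\tfrac12\nrm h^2-\cE\big|\le2\Theta\s^2 .
\]
Under $\widetilde\P$, the variable $G=\widetilde W(h)/\s$ is hence centered Gaussian with variance comparable to $\Lambda$. The event $A=\{\ln\Lambda\le G\le\ln\Lambda+1\}$ therefore has $\widetilde\P(A)\ge K^{-1}\Lambda^{-1/2}$.

On $\{\tau\ge L\}$ we have $\Psi_y(Z_L[V])\le\eta$, which implies that $\s^2G\le\Theta(2\s^2+|\mathcal R|)$. Since $rr_0e^{-\kappa L}\le\s^2$, Proposition \ref{p:flc} gives $\widetilde\E[\mathbf 1_{\tau\ge L}e^G]\le K$. In particular, $\widetilde\P(A\cap\{\tau\ge L\})\le K\Lambda^{-1}$, which is less than half of $\widetilde\P(A)$. Using \eqref{girs} on $A\cap\{\tau<L\}$, we conclude that
\[
\P(\tau<L)\ge q:=K^{-1}\Lambda^{-3/2}e^{-\cE/\s^2}.
\]

Under $\P(\,\cdot\mid\tau>jL)$, the process $V(jL+\cdot)$ and the stopping time $\tau-jL$ satisfy (hSol) with $r_0=r$, since discarding the past only decreases $N$. Induction gives $\P(\tau>jL)\le e^{-jq}$. Now choose $j$ with $T/2\le jL<T$ and note that $q/(2L)\ge\Lambda^{-2}e^{-\cE/\s^2}$.
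\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The exit time satisfies (hSol) with $r_0=\nrm{V(0)}_0$. We obtain \eqref{up} by summing Proposition \ref{p:up} over the integers $t<T$, using $rr_0e^{-\kappa t}\le\s^2$ for $t\ge\kappa^{-1}\ln\Lambda$. Proposition \ref{p:low} is \eqref{low}, and integrating it gives the upper bound in \eqref{mean}. If $\delta_0$ is small, then \eqref{up} is at most $\frac12$ for $T=\frac14\Lambda^{-K}e^{\cE/\s^2}$. This gives the lower bound after increasing $K$.
\end{proof}

\section{The exponential law}\label{s:law}

In this section we prove Theorem \ref{t:law}. A \emph{state} is a pair $x=(V_0,I_0)\in X^0\times[0,\infty)$ with $\nrm{V_0}_0^2+I_0\le\eta$, where $I_0$ records the integral in \eqref{N}. Under $\P_x$ we start \eqref{frozen} from $V_0$ and let $\tau$ be the first time that $N[V](t)+I_0e^{-\e t}$ exceeds $\eta$. Writing $\mathsf e=e^{-\cE/\s^2}$, the key step is the following comparison.

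\begin{prop}\label{p:cpl}
For any two states $x_1,x_2$ and any $T\ge0$, we have
\[
\P_{x_2}(\tau>T)\le\P_{x_1}(\tau>T)+\P_{x_1}(\tau\le\Lambda^2)+\Lambda\mathsf e .
\]
\end{prop}

To couple two solutions, we need to solve \eqref{frozen} with a prescribed noise.

\begin{lem}\label{l:strong}
For any cylindrical Wiener process and any state, \eqref{frozen} has a pathwise unique solution up to $\tau$, whose law depends only on the state. The state process killed at $\tau$ is Markov.
\end{lem}
\begin{proof}
For $s\le1$ write $\nrm V_{(s)}^2=\sup_{[0,s]}\nrm V_0^2+\int_0^s\nrm V_1^2$. Before $\tau$ we have $\nrm V_{(s)}\le Cr$, with $C^2=1+e^\e$. Multiply $F_\s$ and $B_\s$ by a Lipschitz function of $\nrm V_{(s)}/(Cr)$ that equals one on $[0,2]$ and vanishes beyond $3$.

On paths with $\nrm V_{(s)}\le3Cr$, Lemma \ref{l:nl}(i) shows that $(F_\s,\s B_\s)$ has size $K(\eta+\s)$ and Lipschitz constant $Kr$. Both are measured in $L^2(0,s)$, with the norms $\nrm\cdot_{-1}$ and $\nrm\cdot_0$ for the two components. The truncated pair is hence globally Lipschitz, with the small constant $K(r+\s/r)$. By Lemma \ref{l:ip} and the Burkholder-Davis-Gundy inequality, the linear equation $dz=[\L z+\phi]ds+\Sigma\,dW$ satisfies
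\[
\E\nrm z_{(1)}^2\le K\,\E\Big[\nrm{z(0)}_0^2+\int_0^1\nrm\phi_{-1}^2+\nrm\Sigma_0^2\,ds\Big].
\]
Picard iteration therefore converges to a solution that is a measurable function of the initial value and the noise. We repeat this on successive unit intervals until $\tau$. The same estimate on stochastic intervals gives pathwise uniqueness, and with it the Markov property.
\end{proof}

Scaling the noise by $1+\delta$ is a singular change of measure. We imitate it by adding a small multiple of a smoothed copy of the noise. For $\ell\in(0,1]$ and a finite rank orthogonal projection $\Pi_0$ on $\H$, set
\[
k(s)=\ell^{-1}\Pi_0[W(s)-W(s-\ell)],\qquad d\widehat Y=\L\widehat Y\,ds+B(0)[k\,ds-dW],\qquad\widehat Y(0)=0,
\]
where $W=0$ for negative times.

\begin{lem}\label{l:gauss}
One can choose $\Pi_0$, $\ell$ and $K_0$, independently of $\eta$ and $\s$, so that
\[
\tau_0=\inf\{s:\ \s\nrm{Z_s[\widehat Y]}\ge r/4\ \text{ or }\ \s|k(s)|\ge K_0r\}
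\]
satisfies $\P(\tau_0\le\mathsf e^{-2})\le K\mathsf e$.
\end{lem}
\begin{proof}
Let $Y_0$ solve \eqref{OU} with $B(0)\Pi_0$ in place of $B(0)$, and write $A_\ell y=\ell^{-1}\int_0^\ell y(\cdot-s)\,ds$. Then $\widehat Y=A_\ell(Y_0-Y)+(A_\ell-I)Y$. We claim that $\sup_t\E\tn{\widehat Y}^2$ can be made arbitrarily small.

The operators $A_\ell$ are uniformly bounded for $\tn\cdot$, and Lemma \ref{l:en} gives $\E\tn{Y_0-Y}^2\le K\nrm{B(0)(I-\Pi_0)}_0^2$. This takes care of the first term. For $t$ in a bounded range $[0,t_0]$, dominated convergence shows that $\E\tn{(A_\ell-I)Y}^2\to0$ uniformly as $\ell\downarrow0$. For $t>t_0$ we split $Y$ into the parts driven by the noise before and after $t-t_0$. The former has $\E\tn\cdot^2\le Ke^{-\kappa t_0}$ by Lemma \ref{l:en}, while the latter is a time-shifted copy of $Y$ on $[0,t_0]$. This proves the claim.

A centered Gaussian vector in a separable Banach space satisfies $\P(\nrm G>x)\le4\exp[-x^2/(8\E\nrm G^2)]$; see \cite[\S3.1]{LT}. We apply this to $Z_\cdot[\widehat Y]$ and $k$ in the supremum norm on $[j,j+1]$. Choosing first $\Pi_0$ and $\ell$ and then $K_0$, we obtain $\P(j\le\tau_0\le j+1)\le8e^{-3\Lambda/\lambda_*}\le8\mathsf e^3$ for every $j$. It remains to sum over $j$.
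\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cpl}]
For $T>\mathsf e^{-2}$ the left-hand side is at most $\mathsf e$ by Proposition \ref{p:low}, so let $T\le\mathsf e^{-2}$. Set $\delta=\mathsf e^2$ and
\[
W_2=W+\delta\int_0^{\cdot\wedge\tau_0\wedge T}k\,ds .
\]
This is a Wiener process under an equivalent measure $\P_2$ whose relative entropy is at most $K\delta^2\Lambda T$. By Pinsker's inequality, $\P_2$ and $\P$ differ by at most $K\sqrt\Lambda\,\mathsf e$ in total variation. Let $V_1$ and $V_2$ be the solutions from $x_1$ and $x_2$ driven by $W$ and $W_2$, with exit times $\tau_1$ and $\tau_2$. In view of Lemma \ref{l:gauss}, it suffices to show that
\begin{equation}\label{goal}
\P\big(\Lambda^2<\tau_1\le T<\tau_2\wedge\tau_0\big)\le K\mathsf e .
\end{equation}

Up to $\bar\tau=\tau_0\wedge\tau_1\wedge\tau_2\wedge T$, define $z$ by
\begin{equation}\label{ampl}
V_2=(1+\delta)V_1+\delta(\s\widehat Y+z).
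\end{equation}
Then $\nrm{z(0)}_0\le3r/\delta$ and $dz=[\L z+\phi]\,ds+\Sigma\,dW$, with
\begin{align*}
\phi&=\delta^{-1}[F_\s(V_2)-F_\s(V_1)]-F_\s(V_1)+\s[B_\s(V_2)-B(0)]k,\\
\Sigma&=\s\delta^{-1}[B_\s(V_2)-B_\s(V_1)]-\s[B_\s(V_1)-B(0)].
\end{align*}
Write $\mathfrak m=r+\nrm{V_1}_1+\s\nrm{\widehat Y}_1$. Its square has integral at most $K\eta$ over every subinterval of $[0,\bar\tau]$ of length at most one. Since $\delta^{-1}(V_2-V_1)=z+V_1+\s\widehat Y$, Lemma \ref{l:nl}(i) and \eqref{sig} give
\[
\nrm\phi_{-1}+\nrm\Sigma_0\le Kr\big(\nrm z_1+\mathfrak m\nrm z_0+\mathfrak m\big),\qquad\nrm\Sigma_{-1}\le K\s(\nrm z_0+r).
\]

Fix an integer $t\in[\Lambda^2,T+1]$, so that $e^{-\kappa t}\nrm{z(0)}_0^2\le\eta/\Lambda$. Stop the process also when $\varpi\nrm z_0^2$ reaches $\eta$. Lemma \ref{l:en} then applies with $m_1=m_2=Kr\mathfrak m$ and $\varsigma=K\s r$, and gives
\[
\tn z^2\le K\eta\big[\Lambda^{-1}+\eta+\s^2\Xi\big].
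\]
Outside an event of probability $\mathsf e^3$ we have $\s^2\Xi\le3\cE$, and hence $\tn z^2\le e^{-\kappa}\eta/16$. In that case the additional stop is not reached, and $\nrm{Z_s[z]}\le r/4$ for $t-1\le s\le t\wedge\bar\tau$. These exceptional events have total probability at most $K\mathsf e$.

Suppose that none of them occurs and that the event in \eqref{goal} does. At time $\tau_1$ we have $\nrm{Z_{\tau_1}[V_1]}^2\ge\eta(1-e^{-\e\Lambda^2})\ge\eta(1-\delta/10)^2$. By \eqref{ampl},
\[
\nrm{Z_{\tau_1}[V_2]}\ge(1+\delta)(1-\delta/10)r-\delta r/2>r .
\]
This contradicts $\tau_2>\tau_1$ and proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Let $\mathsf G(T)=\P_0(\tau>T)$ be the survival function of the zero state, and put $\omega=\Lambda^K\mathsf e$ with $K$ large. By Proposition \ref{p:up}, an interval of length $\Lambda^2$ contains $\tau$ with $\P_0$-probability at most $\omega/4$. Using Proposition \ref{p:cpl} in both directions, we find for every state $x$ that
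\begin{equation}\label{cmp}
-\P_x(\tau\le\Lambda^2)-\omega/2\le\P_x(\tau>T)-\mathsf G(T)\le\omega/2 .
\end{equation}
The Markov property at time $T'$ now gives
\[
|\mathsf G(T'+T)-\mathsf G(T')\mathsf G(T)|\le\omega/2+\P_0(T'<\tau\le T'+\Lambda^2)\le\omega .
\]
The jumps of $\mathsf G$ are at most $\omega$, so there is $T_0>0$ with $\sqrt\omega\le1-\mathsf G(T_0)\le2\sqrt\omega$. Define $\overline T$ by $\mathsf G(T_0)=e^{-T_0/\overline T}$. The errors $e_j=|\mathsf G(jT_0)-\mathsf G(T_0)^j|$ satisfy $e_{j+1}\le(1-\sqrt\omega)e_j+\omega$, and hence $e_j\le\sqrt\omega$. By monotonicity, $|\mathsf G(T)-e^{-T/\overline T}|\le3\sqrt\omega$ for all $T$.

If $\nrm{V(0)}_0\le\delta_0r$ with $\delta_0$ small, then Proposition \ref{p:up} gives $\P(\tau\le\Lambda^2)\le\sqrt\omega$. Together with \eqref{cmp} this yields
\[
\sup_T\big|\P(\tau>T)-e^{-T/\overline T}\big|\le5\sqrt\omega .
\]
The upper bound in \eqref{cmp} also shows that $\P_x(\tau>\overline T)\le\frac12$ for all $x$, so $\P(\tau>j\overline T)\le2^{-j}$. Integrating separately over $T\le\Lambda^2\overline T$ and $T>\Lambda^2\overline T$, we obtain $|\E\tau/\overline T-1|\le6\Lambda^2\sqrt\omega$. We may hence replace $\overline T$ by $\E\tau$, with a total error of $K\Lambda^2\sqrt\omega\le\mathsf e^{1/3}$. Taking left limits in $T$ gives the statement for $p_\e$.
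\end{proof}

\section{Tangential noise}\label{s:rig}

In this section we treat the case $\lambda_*=0$, where $B(0)=0$. The noise is now essentially proportional to $V$, which allows us to work with powers of the energy of order $\s^{-2}$.

\begin{proof}[Proof of Theorem \ref{t:rig}]
We may assume that $\nrm{V(0)}_0^2\le\eta$. As long as $\nrm V_0^2\le\eta$, Lemma \ref{l:nl}(i) gives
\begin{equation}\label{tang}
\nrm{F_\s(V)-F_\s(0)}_{-1}\le K(\sqrt\eta+\s^2)\nrm V_1,\qquad\nrm{B_\s(V)-B_\s(0)}_0\le K\nrm V_1 .
\end{equation}

(i) By \eqref{sig} we have $\nrm{F_\s(0)}_{-1}+\nrm{B_\s(0)}_0\le K\s^2$. Up to $\tau$, the process $x=\nrm V_*^2$ hence satisfies
\[
dx\le\big[-\rho\nrm V_1^2+K\s^4\big]dt+dM,\qquad d\ip M\le K_1\s^2x\big(\nrm V_1^2+\s^4\big)dt .
\]
Set $\mu=\rho/K_1$ and $q=\mu/\s^2$, which is at least $2$ for small $\s$. The drift of $x^q$ is at most $qx^{q-1}[-\frac\rho2\nrm V_1^2+K\s^4]$. This is positive only if $x\le K\s^4$, so after increasing $K$ it is bounded by $(K\s^4)^q$. We conclude that
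\[
\eta^q\,\P(\tau<T)\le\E\,x(T\wedge\tau)^q\le x(0)^q+T(K\s^4)^q .
\]

(ii) For the profile \eqref{rigid} we have $g(\Phi_\s)=\vartheta s_\s^{-1}\Phi_\s'$. This gives $b(\Phi_\s)=-\vartheta/s_\s$ and $\mathcal K(\Phi_\s)=-\frac12\vartheta^2s_\s^{-2}\Phi_\s''$, so that
\[
\mathcal M_\s(\Phi_\s)=\rho s_\s^{-2}\Phi_\s''+f(\Phi_\s)=-c_0s_\s^{-1}\Phi_\s' .
\]
In particular, $F_\s(0)=0$, $B_\s(0)=0$ and $a_\s(\Phi_\s)=c_0/s_\s$. Take $\alpha=\kappa$ and set
\[
x(t)=e^{\alpha t}\nrm{V(t)}_*^2+\frac\rho2\int_0^te^{\alpha s}\nrm V_1^2\,ds,
\]
which is comparable to the bracket in \eqref{forever}. Until that bracket exceeds $\eta$, \eqref{tang} gives
\[
dx\le-\rho e^{\alpha t}\nrm V_1^2\,dt+dM,\qquad d\ip M\le K_1\s^2x\,e^{\alpha t}\nrm V_1^2\,dt .
\]
The stopped process $x^q$ is therefore a non-negative local supermartingale. The maximal inequality on $[0,\infty)$ yields \eqref{forever}.

Finally, \eqref{speed} and the proof of Lemma \ref{l:nl} show that $a_\s(\Phi_\s+V)$ and $b(\Phi_\s+V)$ differ from their values at $V=0$ by at most $K\nrm V_1$. Outside the event in \eqref{forever} this function lies in $L^1(0,\infty)\cap L^2(0,\infty)$. The corresponding parts of both integrals in \eqref{phase} hence converge.
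\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nag}]
We place a small bump far to the left of the front. Write $\delta=r_0/\sqrt2$, take $u_0=\Phi_\s+\delta\sech(\cdot+x_0)$ and set
\[
\underline U=\frac{H}{1+H},\qquad H(x,t)=\delta\sech(x+x_0)\,e^{\s\beta_t-3t}.
\]
It\^o's formula gives
\[
d\underline U=\big[\underline U_{xx}+f(\underline U)-\underline U(1-\underline U)\,\Upsilon\big]dt+\s g(\underline U)\,d\beta_t,
\]
in which
\[
\Upsilon=3-\sech^2(x+x_0)+(1-2\underline U)\big(\tanh^2(x+x_0)-\tfrac12\s^2\big)+\underline U-a\ge0 .
\]
Since $\underline U(0)\le u_0$, the comparison principle yields $\underline U\le U$. Indeed, It\^o's formula together with (Hf) and (Hg) bounds the drift of $\nrm{(\underline U-U)_+}_0^2$ by a constant times this quantity.

Let $t_*$ be the first time that $\delta e^{\s\beta_t-3t}=2\sqrt\eta$. This time does not depend on $x_0$, and
\[
\P(t_*<\infty)=\big(\delta/(2\sqrt\eta)\big)^{6/\s^2}=\big(r_0^2/(8\eta)\big)^{3/\s^2}.
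\]
For $\eta\le\frac14$ we have $U(t_*)\ge\sqrt\eta\,\sech(\cdot+x_0)$. The squared $L^2$-norm of this lower bound on $[-x_0-1,-x_0+1]$ equals $2\tanh(1)\eta>\frac32\eta$. If $\tau\ge t_*$, then $\nrm{U(t_*)-T_{\Gamma(t_*)}\Phi_\s}_0^2\le\eta$. Since $\Phi_\s(-\infty)=0$, this forces $\Gamma(t_*)\le-x_0+C$, with $C$ independent of $x_0$.

On the other hand, before $\tau$ the coefficients in \eqref{phase} satisfy $|a_\s|\le K(1+\nrm V_1)$ and $|b|\le K$, while $\int_0^{T\wedge\tau}\nrm V_1^2\le e^{\e T}\eta$. For fixed $T$, the expectation of $\sup_{t\le T\wedge\tau}|\Gamma(t)|$ is hence bounded uniformly in $x_0$. It follows that $\liminf_{x_0\to\infty}\P(\tau<\infty)\ge\P(t_*\le T)$, and we let $T\to\infty$.
\end{proof}

\end{document}
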